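\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Dir}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\per}{\operatorname{per}}

\title{Quadratic variations of rough generalized Hermite processes:\\
a short spectral proof of the Rosenblatt limit}
\author{Claude}
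\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Assaad's noncentral limit theorem for the quadratic
variation of a fractionally filtered generalized Hermite process. It covers
all chaos orders $q\ge2$, all admissible anisotropic monomial kernels and
all fixed $0<h\le1/2$. It yields the explicit Rosenblatt limit, a polynomial
rate in Malliavin--Sobolev norms, and convergence in little H\"older spaces.
In Fourier variables, one Cauchy--Schwarz inequality separates the two
filters in each contraction, and two one-dimensional estimates then replace
the diagram power counting of the original proof. The resulting rate exponent
does not depend on $h$; it is never smaller than the original one and is
sometimes larger. The functional convergence also comes with a rate.
\end{abstract}

\section{Introduction}

The generalized Hermite processes of Bai and Taqqu \cite{BT} extend the
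noncentral limits found by Dobrushin and Major \cite{DM} and by Taqqu
\cite{Taqqu}. They are multiple Wiener integrals with a self-similarity
index $H_0>1/2$, which a fractional filter can lower to any
$h\in(0,1/2]$; see \cite{BT,ADT}. After filtering, the covariance is that of
a fractional Brownian motion of index $h$ and shows no long memory.

Assaad \cite[Theorem~3.1]{Assaad} proved that the quadratic variation does
retain long memory. If $\theta$ is the smallest memory exponent of the
kernel, the centered variation multiplied by $N^{2h+\theta-1}$ converges
strongly to a Rosenblatt process of index $1-\theta$. The proof in
\cite[Sections~5--9 and Appendices~A--B]{Assaad}, the only one we know, works
in the time variables. There each covariance is a singular integral over
four filters. It is controlled by a H\"older--Finner inequality, power
counting for affine forms, and a multiscale analysis of lattice partitions.
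The limit is then identified through correlation asymptotics and Toeplitz
sums. We prove the whole theorem without these tools.

For unfiltered Hermite processes, the dominance of the second chaos was
established by Tudor and Viens \cite{TV} and by Chronopoulou, Tudor and Viens
\cite{CTV}. The works closest to ours in method use the frequency domain.
Clausel, Roueff, Taqqu and Tudor \cite{CRTT} estimate the chaos components of
wavelet scalograms by integrating Dirichlet kernels against spectral
densities. Tran \cite{Tran} studies time integrals of squared moving averages
of an isotropic Hermite process. She expresses each contraction through two
sums of frequencies, and her limiting constant is a Riesz energy of the
filter. We borrow this spectral setting. From \cite{Assaad} we take the
statement, the rescaling to unit mesh, the indexing of contractions by their
free labels, and the cell-by-cell treatment of the interpolated process. No
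result of these papers is used as an input.

Two observations shorten the proof. First, the Fourier transform of a
contraction contains the two filters only through a scalar product
$\langle v_A(\lambda),v_B(-\nu)\rangle$. The Cauchy--Schwarz inequality at
fixed $(\lambda,\nu)$ reduces it to one-filter quantities and leaves the
oscillation of the time sum intact. Second, the Rosenblatt kernel can be
subtracted from the leading contraction pointwise in frequency. The
difference has squared norm $O(n)$ over $n$ increments, so no asymptotic
expansion is needed.

\section{Model and notation}

Let $I_r$ be the $r$-fold integral for an isonormal process over $L^2(\R)$.
Kernels need not be symmetric, and $\|I_r(f)\|_2\le\sqrt{r!}\,\|f\|$, with
equality for symmetric $f$. We write $D^j$ for Malliavin derivatives, with
$D^0$ the identity, and $\mathbb D^{k,p}$ for the associated Sobolev spaces
\cite{Nualart}. The letter $C$ denotes a finite constant that may depend on
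the fixed parameters, but not on $n$, $N$, or any time or frequency variable.

Fix $q\ge2$ and assume
\begin{equation}
 -1<\gamma_q\le\cdots\le\gamma_1<-\tfrac12,\qquad
 -\tfrac{q+1}2<\sum_{j=1}^q\gamma_j<-\tfrac q2,\qquad 0<h\le\tfrac12.
 \label{eq:admissible}
\end{equation}
Put
\[
 \theta_j=-2\gamma_j-1,\quad \theta=\theta_1,\quad
 d=\sum_{j=1}^q\theta_j,\quad c=d-\theta,\quad
 H_0=1-\frac d2,\quad \beta=h-H_0.
\]
Then $0<\theta\le\theta_2\le\cdots\le\theta_q$, and
\begin{equation}
 0<c<d<1,\qquad \theta<\tfrac12,\qquad -1<\beta<0,\qquad 2+2\beta=d+2h.
 \label{eq:relations}
\end{equation}
Let $M=\{j:\theta_j=\theta\}$ and $\mu=|M|$. For a set of labels
$A\subset[q]=\{1,\ldots,q\}$, put $\Theta_A=\sum_{j\in A}\theta_j$, and let
$g_A$ be the symmetrization of $\prod_{j\in A}(x_j)_+^{\gamma_j}$ on
$\R^{|A|}$, with $g_\varnothing=1$. With $\one=(1,\ldots,1)$, the process is
\[
 X_t=I_q(L_t),\qquad
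 L_t(\bx)=\mathfrak a\int_\R\bigl[(t-u)_+^\beta-(-u)_+^\beta\bigr]
 g_{[q]}(u\one-\bx)\dd u,
\]
where $\mathfrak a>0$ is chosen so that $\E X_1^2=1$. Its centered quadratic
variation and the Rosenblatt kernel are
\[
 V_N(t)=\sum_{k=0}^{\lfloor Nt\rfloor-1}
 \bigl[(X_{(k+1)/N}-X_{k/N})^2-N^{-2h}\bigr],\qquad
 K_t(x,y)=\int_0^t(u-x)_+^{\gamma_1}(u-y)_+^{\gamma_1}\dd u.
\]
Changes of variables give, for $r>0$ and $s,t\ge0$,
\begin{equation}
\begin{aligned}
 L_{rt}(r\bx)&=r^{h-q/2}L_t(\bx),&\qquad
 L_{s+t}-L_s&=L_t(\,\cdot-s\one),\\
 K_{rt}(r\bx)&=r^{-\theta}K_t(\bx),&
 K_{s+t}-K_s&=K_t(\,\cdot-s\one).
\end{aligned}
\label{eq:scaling}
\end{equation}

\subsection{Constants}

Let $\varphi(u)=(1-u)_+^\beta-(-u)_+^\beta$ and
\[
 \Lambda_a=\int_{\R^2}\varphi(u)\varphi(u')|u-u'|^{-a}\dd u\dd u',\qquad
 W_{jk}=\mathrm B(\gamma_j+1,-\gamma_j-\gamma_k-1),
\]
where $\mathrm B$ is the beta function. With $\per$ the permanent, set
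\begin{equation}
 \mathcal B_0=\per(W_{jk})_{1\le j,k\le q},\qquad
 \mathcal B_*=\per(W_{jk})_{2\le j,k\le q},\qquad
 C_{\boldsymbol\gamma,h}=\frac{\mu^2\mathcal B_*\Lambda_c}{\mathcal B_0\Lambda_d}.
 \label{eq:constant}
\end{equation}
Section~\ref{sec:filter} shows that $L_t$ and $K_t$ are square integrable
and that $0<\Lambda_c,\Lambda_d<\infty$. The rate is described by
\begin{equation}
 \rho_*=\min\{\theta+\theta_{\mu+1},\,2(\theta+\theta_2)\},\qquad
 \kappa_*=\tfrac12\min\{\rho_*,1\}-\theta>0,
 \label{eq:kappa}
\end{equation}
where $\theta_{q+1}=+\infty$. Put $\ell_N^*=(\log N)^{1/2}$ if $\rho_*=1$,
and $\ell_N^*=1$ otherwise.

\subsection{Standard tools}

We use three facts from probability. The first is the product formula
\cite[Proposition~1.1.3]{Nualart}: for symmetric $f\in L^2(\R^q)$,
\begin{equation}
 I_q(f)^2-q!\|f\|^2=\sum_{m=1}^q(q-m)!\binom qm^2I_{2m}(f\otimes_{q-m}f),
 \label{eq:product}
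\end{equation}
where $(f\otimes_{q-m}f')(\bx,\by)=\int_{\R^{q-m}}f(\bx,\bz)f'(\by,\bz)\dd\bz$.

Second, if $Y$ is a sum of multiple integrals of order at most $2q$, then
\begin{equation}
 \|Y\|_{\mathbb D^{k,p}}\le C_{q,k,p}\|Y\|_2\qquad(k\ge0,\ p\ge2).
 \label{eq:hyper}
\end{equation}
Indeed, $\E\|D^jY\|^2\le(2q)^j\E Y^2$, and $\|D^jY\|^2$ lies in the sum of
the chaoses of order at most $4q$. On that space all $L^r$ norms,
$1\le r<\infty$, are equivalent by hypercontractivity
\cite[Section~1.4]{Nualart}.

The third is Kolmogorov's criterion \cite[Appendix~A]{FV}. Let $Y$ be a
process on $[0,T]$ with values in a separable Hilbert space, with $Y(0)=0$
and $(\E\|Y(t)-Y(s)\|^r)^{1/r}\le b|t-s|^\chi$ for some $r>1$ and
$\chi\le1$. If $0<\eta<\chi-1/r$, then $Y$ has a continuous version, and
\begin{equation}
 \bigl(\E\|Y\|_{C^\eta([0,T])}^r\bigr)^{1/r}\le C_{T,r,\chi,\eta}\,b.
 \label{eq:kolmogorov}
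\end{equation}

\section{Main result}

Put
\[
 Z_N(t)=N^{2h+\theta-1}V_N(t),\qquad Z(t)=C_{\boldsymbol\gamma,h}I_2(K_t).
\]
The product formula writes $Z_N$ as a finite sum of \emph{branches}
$Z_N^{A,B}$, defined in \eqref{eq:branches}. Here $A,B\subset[q]$ are the
sets of labels left uncontracted in the two factors, and $|A|=|B|\ge1$. The
branch lies in the chaos of order $2|A|$, and its \emph{valuation} in the
sense of \cite{Assaad} is
\[
 \Delta(A,B)=2\theta-\min\{\Theta_A+\Theta_B,1\}.
\]
Call a branch \emph{active} if $A$ and $B$ are singletons contained in $M$.
Let $\overline Z_N$ interpolate $Z_N$ linearly between the points of
$N^{-1}\mathbb Z_+$. The little H\"older space $c^\eta$ is the
$C^\eta$-closure of the smooth functions.

\begin{theorem}[Strong Rosenblatt limit at fixed roughness]
\label{thm:main}
Assume \eqref{eq:admissible}, and let $T>0$ and $N\ge2$. Then
$0<C_{\boldsymbol\gamma,h}<\infty$, and the following hold.
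\begin{enumerate}
\item[\textup{(i)}] For all $k\ge0$ and $p\ge2$,
\[
 \sup_{0\le t\le T}\|Z_N(t)-Z(t)\|_{\mathbb D^{k,p}}
 \le C_{T,k,p}\,\ell_N^*N^{-\kappa_*}.
\]
In particular, $(Z_N(t_1),\ldots,Z_N(t_r))\to(Z(t_1),\ldots,Z(t_r))$ in
$L^2(\Omega;\R^r)$ for all $t_1,\ldots,t_r\ge0$.
\item[\textup{(ii)}] Uniformly on $[0,T]$,
$\E[Z_N^{A,B}(t)^2]=O(N^{\Delta(A,B)})$, with an extra factor $\log N$ if
$\Theta_A+\Theta_B=1$. The $\mu^2$ active branches have valuation zero, and
each converges in $L^2$ to $\mu^{-2}Z(t)$. All other branches have negative
valuation.
\item[\textup{(iii)}] For all $j\ge0$, $p>1$, $0<\eta<1-\theta$ and
$0<\delta<\min\{\kappa_*,1-\theta-\eta\}$,
\[
 \Bigl(\E\bigl\|D^j(\overline Z_N-Z)\bigr\|^p_{c^\eta([0,T];L^2(\R^j))}\Bigr)^{1/p}
 \le C_{T,j,p,\eta,\delta}\,N^{-\delta}.
\]
In particular, $\overline Z_N\to Z$ in law in $c^\eta([0,T])$.
\end{enumerate}
\end{theorem}

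\begin{remark}[Comparison with the original statement]
Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{Assaad}. There, (iii) has
no rate, and the bound in (i) is $\ell_NN^{-\kappa}$, where
$\ell_N=(\log N)^{1/2}$ whenever $\rho_*=1$ and
\[
 \kappa=\min\Bigl\{\kappa_*,\ \frac{H_0-h}{2(1+H_0-h)}\Bigr\}.
\]
The second entry is therefore unnecessary. For example, take $q=3$, equal
exponents and $h=1/2$. As $H_0\downarrow1/2$, one has $\kappa\to0$ but
$\kappa_*\to1/6$.
\end{remark}

\section{Strategy of the proof}

By scaling, it suffices to study the error over $n$ unit increments,
\[
 R_n=\sum_{k=0}^{n-1}\bigl[(X_{k+1}-X_k)^2-1\bigr]-Z(n).
\]
Parts (i) and (iii) both follow from the bound
\begin{equation}
 \E R_n^2\le CS_n(\rho_*),\qquad\text{where}\quad
 S_n(\rho)=n\sum_{k=1}^nk^{-\rho}.
 \label{eq:key}
\end{equation}
Section~\ref{sec:filter} proves two estimates for a single filter, one on
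decay and one on continuity at the origin. Section~\ref{sec:leading} reduces
each branch to an integral over two frequencies. By the decay estimate, the
frequencies outside $[-1,1]^2$ contribute $O(n)$. Inside the square, the
continuity estimate shows that an active branch differs from its limit by
$O(n)$ in mean square. For the other branches, Section~\ref{sec:residual}
bounds the integral over the square by $CS_n(\Theta_A+\Theta_B)$.

\section{Single-filter estimates in the rough regime}
\label{sec:filter}

For filters we use $\widehat\psi(\lambda)=\int e^{i\lambda u}\psi(u)\dd u$.
For kernels we use the unitary transform
$\F f(\bxi)=(2\pi)^{-m/2}\int_{\R^m}e^{i\bxi\cdot\bx}f(\bx)\dd\bx$. Let
$\Sigma\bxi$ be the sum of the coordinates of $\bxi$. With principal powers,
put
\[
 w_j(\xi)=(2\pi)^{-1/2}\Gamma(\gamma_j+1)(i\xi)^{-\gamma_j-1},
\]
so that $|w_j(\xi)|^2=C|\xi|^{\theta_j-1}$ and
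$w_j(-\xi)=\overline{w_j(\xi)}$. Let $G_A$ be the symmetrization of
$\prod_{j\in A}w_j(\xi_j)$, with $G_\varnothing=1$.

We need two elementary integrals, the second of which follows by scaling:
\begin{align}
 \int_0^\infty y^\gamma e^{-(\tau+i\xi)y}\dd y
 &=\Gamma(\gamma+1)(\tau+i\xi)^{-\gamma-1}
 &&(\gamma>-1,\ \tau>0),\label{eq:gamma}\\
 \int_\R|\lambda-z|^{a-1}|z|^{b-1}\dd z&=C_{a,b}|\lambda|^{a+b-1}
 &&(a,b>0,\ a+b<1).\label{eq:riesz}
\end{align}
Let $j_1,\ldots,j_m$ be labels, possibly repeated, with
$a=\sum_l\theta_{j_l}<1$. Iterating \eqref{eq:riesz} gives, for $\Psi\ge0$,
\begin{equation}
 \int_{\R^m}\Psi(\Sigma\bxi)\prod_{l=1}^m|w_{j_l}(\xi_l)|^2\dd\bxi
 \le C\int_\R\Psi(\lambda)|\lambda|^{a-1}\dd\lambda.
 \label{eq:push}
\end{equation}
By convexity, the same bound holds with $|G_A|^2$ in place of the product
and $a=\Theta_A$, for every nonempty $A\subset[q]$.

The next lemma is a version of the classical spectral representation
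\cite[Lemma~6.2]{Taqqu}. We prove it by exponential tempering, as used in
\cite{Sabzikar}.

\begin{lemma}[Spectral form]\label{lem:spectral}
Let $j_1,\ldots,j_m$ and $a<1$ be as above. Suppose that
$\psi,\psi^\sharp\in L^1(\R)$ satisfy $|\psi|\le\psi^\sharp$, and that both
have Fourier transforms in $L^2(|\lambda|^{a-1}\dd\lambda)$. Then
$f(\bx)=\int\psi(u)\prod_l(u-x_l)_+^{\gamma_{j_l}}\dd u$ converges absolutely
for almost every $\bx$, belongs to $L^2(\R^m)$, and satisfies
\begin{equation}
 \F f(\bxi)=\widehat\psi(\Sigma\bxi)\prod_{l=1}^mw_{j_l}(\xi_l).
 \label{eq:spectral}
\end{equation}
\end{lemma}

\begin{proof}
Define $f_\tau\in L^1(\R^m)$ by inserting $\prod_le^{-\tau(u-x_l)}$ in the
integral. By Fubini and \eqref{eq:gamma}, $\F f_\tau$ is the right side of
\eqref{eq:spectral} with $\tau+i\xi_l$ in place of $i\xi_l$ in each
$w_{j_l}$. It is dominated by the modulus of that right side, which is in
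$L^2$ by \eqref{eq:push}. Hence, as $\tau\downarrow0$, $f_\tau$ converges in
$L^2$ to a function with the stated transform. The same holds for
$\psi^\sharp$, and by monotone convergence the untempered integral for
$\psi^\sharp$ is finite almost everywhere. Dominated convergence now gives
$f_\tau\to f$ almost everywhere.
\end{proof}

Taking for $\psi=\psi^\sharp$ the indicator of $[0,t]$, with $a=2\theta$, we
get $K_t\in L^2(\R^2)$ and
\begin{equation}
 \F K_t(\lambda,\nu)=e_t(\lambda+\nu)w_1(\lambda)w_1(\nu),\qquad
 e_t(\lambda)=\int_0^te^{i\lambda u}\dd u.
 \label{eq:Khat}
\end{equation}

The filter $\varphi$ is integrable, since $\beta>-1$ and
$\varphi(u)=O(|u|^{\beta-1})$ at $-\infty$. Applying \eqref{eq:gamma} to
$e^{\tau u}\varphi(u)$ and letting $\tau\downarrow0$ gives
$\widehat\varphi(\lambda)=\Gamma(\beta+1)(e^{i\lambda}-1)(i\lambda)^{-\beta-1}$.
From $|e^{i\lambda}-1|\le\min\{2,|\lambda|\}$ and \eqref{eq:relations} we
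obtain
\begin{gather}
 |\widehat\varphi(\lambda)|^2\le C(1+|\lambda|)^{-d-2h},
 \label{eq:phidecay}\\
 |\widehat\varphi(\lambda)|\le C|\lambda|^{-\beta},\qquad
 |\widehat\varphi\,'(\lambda)|\le C|\lambda|^{-\beta-1}\qquad(\lambda\ne0).
 \label{eq:philocal}
\end{gather}
The integrable function $\varphi^\sharp(u)=2e^u(1-u)_+^\beta-\varphi(u)$
dominates $|\varphi|$, because $\varphi<0$ on $(-\infty,0)$ and $e^u\ge1$ on
$[0,1]$. By \eqref{eq:gamma}, its transform also satisfies
\eqref{eq:phidecay}. Thus Lemma~\ref{lem:spectral} applies to $\varphi$ and
to $\varphi^\sharp$ whenever $a\le d$. In particular $L_1$, and hence every
$L_t$, is square integrable.

\begin{lemma}[Normalization]\label{lem:norm}
For nonempty $A\subset[q]$, let $F_A(\bx)=\int\varphi(u)g_A(u\one-\bx)\dd u$.
Then
\[
 |A|!\,\|F_A\|^2=\per(W_{jk})_{j,k\in A}\;\Lambda_{\Theta_A}\in(0,\infty).
\]
In particular, $\mathfrak a^{-2}=\mathcal B_0\Lambda_d$ and
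$0<C_{\boldsymbol\gamma,h}<\infty$.
\end{lemma}

\begin{proof}
For $u<u'$, the beta integral gives
\[
 \int_\R(u-x)_+^{\gamma_j}(u'-x)_+^{\gamma_k}\dd x
 =W_{jk}(u'-u)^{-(\theta_j+\theta_k)/2}.
\]
Summing over permutations, we find
\[
 |A|!\int g_A(u\one-\bx)g_A(u'\one-\bx)\dd\bx
 =\per(W_{jk})_{j,k\in A}\,|u-u'|^{-\Theta_A},
\]
and both sides are symmetric in $u,u'$. Integrate against
$\varphi(u)\varphi(u')$. Fubini applies because the kernel built from
$\varphi^\sharp$ is in $L^2$. The norm is nonzero because $F_A>0$ on
$(0,1)^{|A|}$.
\end{proof}

For nonempty $A\subset[q]$ and $\lambda\in\R$, define a function
$v_A(\lambda)$ on $\R^{q-|A|}$ by
\[
 v_A(\lambda)(\bzeta)=\widehat\varphi(\lambda+\Sigma\bzeta)\,G_{A^c}(\bzeta),
 \qquad A^c=[q]\setminus A.
\]
For $A=[q]$ this is the scalar $\widehat\varphi(\lambda)$, and we read
$L^2(\R^0)$ as $\mathbb C$. Write $v=v_{\{1\}}$. Since
$v(0)=\F F_{\{2,\ldots,q\}}$, Lemma~\ref{lem:norm} gives
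\begin{equation}
 C_{\boldsymbol\gamma,h}=\mu^2\mathfrak a^2(q-1)!\,\|v(0)\|^2.
 \label{eq:constantv}
\end{equation}
Fix $\varepsilon$ with $0<\varepsilon<\min\{2h,1-d\}$.

\begin{lemma}[Decay and continuity]\label{lem:v}
For every nonempty $A\subset[q]$,
\begin{align}
 \|v_A(\lambda)\|^2&\le C(1+|\lambda|)^{-\Theta_A-\varepsilon}
 &&(\lambda\in\R),\label{eq:decay}\\
 \|v(\lambda)-v(0)\|^2&\le C|\lambda|^{1-\theta}
 &&(|\lambda|\le1).\label{eq:modulus}
\end{align}
\end{lemma}

\begin{proof}
For $A=[q]$, \eqref{eq:decay} follows from \eqref{eq:phidecay}. Otherwise,
\eqref{eq:push} and \eqref{eq:phidecay} give
\[
 \|v_A(\lambda)\|^2\le
 C\int_\R(1+|\lambda+z|)^{-d-\varepsilon}|z|^{d-\Theta_A-1}\dd z.
\]
This is bounded for $|\lambda|\le1$. For $|\lambda|>1$, replace
$1+|\lambda+z|$ by $|\lambda+z|$ and apply \eqref{eq:riesz} with
$a=1-d-\varepsilon$ and $b=d-\Theta_A$.

For \eqref{eq:modulus}, use \eqref{eq:push} and then \eqref{eq:philocal},
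with the mean value theorem on $|z|>2|\lambda|$:
\begin{align*}
 \|v(\lambda)-v(0)\|^2
 &\le C\int_\R|\widehat\varphi(\lambda+z)-\widehat\varphi(z)|^2|z|^{c-1}\dd z\\
 &\le C|\lambda|^{-2\beta}\int_0^{2|\lambda|}z^{c-1}\dd z
 +C\lambda^2\int_{2|\lambda|}^\infty z^{c-2\beta-3}\dd z
 \le C|\lambda|^{c-2\beta}.
\end{align*}
The exponent $c-2\beta=2-2h-\theta$ is less than $2$, so the last integral
converges. It is at least $1-\theta$ because $h\le1/2$.
\end{proof}

\section{Chaos decomposition and the leading contraction}
\label{sec:leading}

For $|A|=|B|=m\ge1$, $\bx\in\R^m$ and $\bz\in\R^{q-m}$, set
\[
 f^A(\bx,\bz)=\int_\R\varphi(u)g_A(u\one-\bx)g_{A^c}(u\one-\bz)\dd u,\qquad
 H_n^{A,B}=\sum_{k=0}^{n-1}(f^A\otimes_{q-m}f^B)(\,\cdot-k\one).
\]
Sorting permutations by the labels given to the first $m$ variables shows
that $L_1=\mathfrak a\binom qm^{-1}\sum_{|A|=m}f^A$. The binomial
coefficients in \eqref{eq:product} cancel, and
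\begin{equation}
 \sum_{k=0}^{n-1}\bigl[(X_{k+1}-X_k)^2-1\bigr]
 =\mathfrak a^2\sum_{m=1}^q(q-m)!\sum_{|A|=|B|=m}I_{2m}(H_n^{A,B}).
 \label{eq:expansion}
\end{equation}

To pass to mesh $1/N$, let $l\ge0$ be an integer and define
$U_{N,l}f(\bx)=N^{r/2}f(N\bx-l\one)$ on each $L^2(\R^r)$. These isometries
commute with contraction and symmetrization. By \eqref{eq:scaling},
\[
 U_{N,l}(L_{k+1}-L_k)=N^h(L_{(l+k+1)/N}-L_{(l+k)/N}),\qquad
 U_{N,l}K_n=N^{1-\theta}(K_{(l+n)/N}-K_{l/N}).
\]
Hence $Z_N$ is the sum of the branches
\begin{equation}
 Z_N^{A,B}(t)=\mathfrak a^2(q-m)!\,N^{\theta-1}
 I_{2m}\bigl(U_{N,0}H_{\lfloor Nt\rfloor}^{A,B}\bigr),
 \label{eq:branches}
\end{equation}
and
\begin{equation}
 \Bigl\|(Z_N-Z)\Bigl(\frac{l+n}N\Bigr)-(Z_N-Z)\Bigl(\frac lN\Bigr)\Bigr\|_2
 =N^{\theta-1}\|R_n\|_2.
 \label{eq:reduction}
\end{equation}

We now compute the transform of a branch. Lemma~\ref{lem:spectral} gives
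$\F f^A(\bxi,\cdot)=G_A(\bxi)v_A(\Sigma\bxi)$. Parseval's identity in the
contracted variables gives
\[
 \F(f^A\otimes_{q-m}f^B)(\bxi,\bxi')
 =\int_{\R^{q-m}}\F f^A(\bxi,\bzeta)\,\F f^B(\bxi',-\bzeta)\dd\bzeta;
\]
this holds for tensor products and extends to all $L^2$ kernels by
continuity. Since $\varphi$ is real,
$v_B(\nu)(-\bzeta)=\overline{v_B(-\nu)(\bzeta)}$. Therefore
\begin{equation}
 \F H_n^{A,B}(\bxi,\bxi')=\Dir_n(\Sigma\bxi+\Sigma\bxi')\,
 \Phi_{A,B}(\Sigma\bxi,\Sigma\bxi')\,G_A(\bxi)G_B(\bxi'),
 \label{eq:Hhat}
\end{equation}
where
\[
 \Dir_n(\lambda)=\sum_{k=0}^{n-1}e^{ik\lambda},\qquad
 \Phi_{A,B}(\lambda,\nu)=\langle v_A(\lambda),v_B(-\nu)\rangle.
\]
The Cauchy--Schwarz inequality and \eqref{eq:decay} separate the two
frequencies:
\begin{equation}
 |\Phi_{A,B}(\lambda,\nu)|^2
 \le C(1+|\lambda|)^{-\Theta_A-\varepsilon}(1+|\nu|)^{-\Theta_B-\varepsilon}.
 \label{eq:CS}
\end{equation}
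By orthogonality of the exponentials, we also have
\begin{equation}
 \int_J|\Dir_n(\lambda)|^2\dd\lambda\le2\pi n
 \quad\text{for every interval $J$ of length at most $2\pi$.}
 \label{eq:dirichlet}
\end{equation}
Let $Q=[-1,1]^2$.

\begin{lemma}[High frequencies]\label{lem:high}
For every branch,
\[
 \iint_{Q^c}|\Dir_n(\lambda+\nu)\Phi_{A,B}(\lambda,\nu)|^2
 |\lambda|^{\Theta_A-1}|\nu|^{\Theta_B-1}\dd\lambda\dd\nu\le Cn.
\]
\end{lemma}

\begin{proof}
On $|\lambda|>1$, \eqref{eq:CS} bounds the integrand by
\[
 C|\Dir_n(\lambda+\nu)|^2|\lambda|^{-1-\varepsilon}\cdot
 |\nu|^{\Theta_B-1}(1+|\nu|)^{-\Theta_B-\varepsilon}.
\]
Integrate the first factor in $\lambda$ over unit intervals. By
\eqref{eq:dirichlet}, the result is at most
$Cn\sum_{k\ge1}k^{-1-\varepsilon}$, uniformly in $\nu$. The second factor is
integrable on $\R$. The region $|\nu|>1$ is treated in the same way.
\end{proof}

Every active branch has the kernel $H_n:=H_n^{\{1\},\{1\}}$, because the
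labels in $M$ carry the same exponent.

\begin{proposition}[The leading contraction]\label{prop:active}
For all $n\ge1$, one has $\bigl\|H_n-\|v(0)\|^2K_n\bigr\|^2\le Cn$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{\{1\},\{1\}}$, so that $\Phi(0,0)=\|v(0)\|^2$. By
\eqref{eq:Khat} and \eqref{eq:Hhat}, the squared norm is a constant multiple
of
\begin{equation}
 \iint_{\R^2}\bigl|\Dir_n(\lambda+\nu)\Phi(\lambda,\nu)
 -e_n(\lambda+\nu)\Phi(0,0)\bigr|^2|\lambda\nu|^{\theta-1}\dd\lambda\dd\nu.
 \label{eq:activeintegral}
\end{equation}

On $Q$, factor $e_n=\Dir_ne_1$. The boundedness of $v$, estimate
\eqref{eq:modulus} and $|e_1(z)-1|\le|z|$ give
\[
 |\Phi(\lambda,\nu)-e_1(\lambda+\nu)\Phi(0,0)|^2
 \le C\bigl(|\lambda|^{1-\theta}+|\nu|^{1-\theta}\bigr).
\]
The integrand is thus at most
$C|\Dir_n(\lambda+\nu)|^2(|\nu|^{\theta-1}+|\lambda|^{\theta-1})$. In each
term, integrate first in the variable absent from the weight. By
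\eqref{eq:dirichlet}, $Q$ contributes at most $Cn$.

On $Q^c$, estimate the two terms in \eqref{eq:activeintegral} separately.
Lemma~\ref{lem:high} covers the first. For the second, symmetry lets us
assume $|\lambda|\ge\max\{1,|\nu|\}$. Since $\int_\R|e_n|^2=2\pi n$, its
contribution is at most
\[
 Cn\int_\R|\nu|^{\theta-1}\max\{1,|\nu|\}^{\theta-1}\dd\nu,
\]
and this integral is finite because $0<\theta<1/2$.
\end{proof}

\section{Elimination of the residual chaoses}
\label{sec:residual}

\begin{proposition}[Size of a branch]\label{prop:residual}
For every branch and all $n\ge1$, one has
$\|H_n^{A,B}\|^2\le CS_n(\Theta_A+\Theta_B)$.
\end{proposition}

\begin{proof}
Put $a=\Theta_A$ and $b=\Theta_B$, both in $(0,1)$. Apply \eqref{eq:push} to
each group of variables in \eqref{eq:Hhat}. Using Lemma~\ref{lem:high} on
$Q^c$ and the boundedness of $\Phi_{A,B}$ on $Q$, we get
\begin{align*}
 \|H_n^{A,B}\|^2
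 &\le Cn+C\iint_Q|\Dir_n(\lambda+\nu)|^2|\lambda|^{a-1}|\nu|^{b-1}
 \dd\lambda\dd\nu\\
 &=Cn+C\sum_{|k|<n}(n-|k|)\,r_a(k)r_b(k),
\end{align*}
where $r_a(k)=\int_{-1}^1e^{ik\lambda}|\lambda|^{a-1}\dd\lambda$. For $k\ne0$,
\[
 r_a(k)=2|k|^{-a}\int_0^{|k|}y^{a-1}\cos y\dd y,
\]
and the last integral is bounded in $k$ by Dirichlet's test. Hence
$|r_a(k)r_b(k)|\le C(1+|k|)^{-a-b}$. Since $n\le S_n(a+b)$, the claim follows.
\end{proof}

\begin{remark}[Oriented branches]
In \cite{Assaad}, a branch is split further according to the order of its
two filter variables. Each piece is dominated pointwise by a multiple of the
kernel $H_n^{A,B}$ built from $\varphi^\sharp$. The only estimate on the
filter behind Proposition~\ref{prop:residual} is \eqref{eq:phidecay}, which
$\varphi^\sharp$ satisfies. The same bound therefore holds for each piece.
\end{remark}

\begin{proof}[Proof of \eqref{eq:key}]
Subtract $Z(n)$ from \eqref{eq:expansion}. By \eqref{eq:constantv},
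\[
 R_n=\mu^2\mathfrak a^2(q-1)!\,I_2\bigl(H_n-\|v(0)\|^2K_n\bigr)
 +\mathfrak a^2\sum_{(A,B)\text{ not active}}(q-|A|)!\,I_{2|A|}(H_n^{A,B}).
\]
The first term has second moment at most $Cn\le CS_n(\rho_*)$ by
Proposition~\ref{prop:active}. In the sum, either $|A|=1$ and one label lies
outside $M$, so that $\Theta_A+\Theta_B\ge\theta+\theta_{\mu+1}$; or
$|A|\ge2$, so that $\Theta_A+\Theta_B\ge2(\theta+\theta_2)$. Thus
\begin{equation}
 \Theta_A+\Theta_B\ge\rho_*\quad\text{for every branch that is not active.}
 \label{eq:gap}
\end{equation}
Proposition~\ref{prop:residual} and the triangle inequality complete the
proof.
\end{proof}

\section{Quantitative and functional convergence}

We use two elementary estimates. For fixed $\rho>0$ and all $n\ge1$,
\begin{equation}
 S_n(\rho)\le Cn^{2-\min\{\rho,1\}}\quad(\rho\ne1),\qquad
 S_n(1)\le n(1+\log n).
 \label{eq:Sn}
\end{equation}
Also, by \eqref{eq:scaling},
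\begin{equation}
 \|Z(t)-Z(s)\|_2=C|t-s|^{1-\theta}.
 \label{eq:Zincrement}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Let $t\le T$ and $n=\lfloor Nt\rfloor$. Since $Z_N(t)=Z_N(n/N)$, equations
\eqref{eq:reduction}, \eqref{eq:Zincrement}, \eqref{eq:key} and \eqref{eq:Sn}
give
\[
 \|Z_N(t)-Z(t)\|_2\le N^{\theta-1}\bigl(\|R_n\|_2+C\bigr)
 \le C_T\,\ell_N^*N^{-\kappa_*}.
\]
Part (i) follows from \eqref{eq:hyper}.

The moment bound in (ii) follows from \eqref{eq:branches},
Proposition~\ref{prop:residual} and \eqref{eq:Sn}. An active branch has
$\Theta_A+\Theta_B=2\theta<1$, so its valuation is zero. By
Proposition~\ref{prop:active}, \eqref{eq:constantv} and
\eqref{eq:Zincrement}, its $L^2$ distance from $\mu^{-2}Z(t)$ is at most
$C_TN^{\theta-1/2}$. By \eqref{eq:gap}, every other branch has valuation at
most $-2\kappa_*<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
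Put $Y_N=\overline Z_N-Z$ and $\chi=1-\theta-\delta>\eta$. We claim that
\begin{equation}
 \|Y_N(t)-Y_N(s)\|_2\le CN^{-\delta}|t-s|^\chi\qquad(s,t\ge0).
 \label{eq:increment}
\end{equation}
Since $\delta<\kappa_*$, \eqref{eq:key} and \eqref{eq:Sn} give
$\|R_n\|_2\le Cn^\chi$. For grid points $s,t$, the claim then follows from
\eqref{eq:reduction}. Next, the increment of $\overline Z_N$ across one grid
cell has norm $N^{\theta-1}\|X_1^2-1\|_2$. If $s,t$ lie in the same cell,
then $|t-s|\le1/N$, and \eqref{eq:Zincrement} gives
\[
 \|Y_N(t)-Y_N(s)\|_2\le CN^\theta|t-s|+C|t-s|^{1-\theta}
 \le CN^{-\delta}|t-s|^\chi.
\]
Any other interval splits into a grid interval and at most two pieces of
cells. This proves \eqref{eq:increment}.

Choose $\eta'\in(\eta,\chi)$ and $r\ge\max\{p,2\}$ with $\eta'<\chi-1/r$.
By \eqref{eq:hyper}, the bound \eqref{eq:increment} also holds for $D^jY_N$
in $L^r(\Omega;L^2(\R^j))$. Since $Y_N(0)=0$, \eqref{eq:kolmogorov} yields
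\[
 \Bigl(\E\|D^jY_N\|^r_{C^{\eta'}([0,T];L^2(\R^j))}\Bigr)^{1/r}\le CN^{-\delta}.
\]
Mollification shows that $C^{\eta'}$ embeds continuously in $c^\eta$, which
proves the stated bound. The paths of $\overline Z_N$ are Lipschitz, so both
$\overline Z_N$ and $Z$ take values in $c^\eta([0,T])$. The case $j=0$ then
gives convergence in law.
\end{proof}

\section{Scope and conclusion}

The argument proves the theorem of \cite{Assaad} at fixed $h$ over its
entire parameter range. Apart from its majorant $\varphi^\sharp$, the filter
enters the estimates only through Lemma~\ref{lem:v}. The condition $h>0$
provides the decay margin $\varepsilon$, and $h\le1/2$ provides the
continuity exponent $1-\theta$. Anisotropy enters the rate only through the
sums $\Theta_A+\Theta_B$.

We do not claim that $\kappa_*$ is optimal, or that our constants are uniform
as $h\downarrow0$. The two separate theorems of \cite{Assaad} on that limit,
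the Gaussian boundary field and the Gaussian--Rosenblatt transition, are not
treated here.

\end{document}
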